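\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Limit shape of the Plancherel--Hecke measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Plancherel--Hecke measure, the law of the Young diagram
obtained by Hecke insertion of a random word of length $n$ in $q$
letters. Thomas and Yong conjectured that it has a limit shape, with a
transition at $q\asymp\sqrt n$. We prove the conjecture, and compute the
critical curves: they are determined by the area of the union of two
discs. The proof adapts the shift that turns the four-vertex model into
non-intersecting lattice paths. It shows that the Hecke insertion tableau
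is distributed as a sheared and truncated Robinson--Schensted tableau, and
expresses its one-point distributions exactly through the Charlier and
Laguerre log-gases. We deduce also that the rows have Gaussian
fluctuations of order $\sqrt{\log n}$ along the curved part of the
critical shape, and that the tableau has a parabolic arctic curve with
Tracy--Widom fluctuations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Robinson--Schensted correspondence turns a random permutation into a
random Young diagram, whose limit shape was found by Logan and Shepp
\cite{LS} and by Vershik and Kerov \cite{VK}. The theory extends to random
words. There the limit shapes were computed by Biane \cite{Bi}, and the
rows form a discrete log-gas with the Charlier weight \cite{J01}. These
results rest on product formulas for the numbers of standard and
semistandard tableaux.

In the $K$-theory of Grassmannians the role of that correspondence is
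played by Hecke insertion \cite{BKSTY}, which produces an increasing
tableau and a set-valued one. Thomas and Yong \cite{TY} introduced the
resulting measure on Young diagrams, and conjectured that it has a limit
shape. The usual tools do not apply to it directly. No product formula is
available for either family of tableaux, and the description of the shape
by monotone subsequences in \cite{TY} gives only its first row and first
column.

Related $K$-theoretic models have since been analysed. Gavrilova and
Petrov \cite{GP} obtained the limit shape of another measure built from
Grothendieck polynomials, by realizing it as a cross-section of a Schur
process. The permutation that a random word represents in the $0$-Hecke
monoid is also well understood \cite{AHR,MPPY}. To our knowledge, the
conjecture of \cite{TY} has remained open whenever $q$ is at least of
order $\sqrt n$.

We settle it here with an idea taken from the work of Burenev, Colomo,
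Maroncelli and Pronko on the four-vertex model \cite{BCMP}. In that model,
lattice paths may not make two consecutive horizontal steps. The authors
remove the constraint by shifting the $j$th horizontal step of every path
by $j-1$ units. Probabilities of forming a frozen region then become gap
probabilities of a log-gas, whose asymptotics give the arctic curve; they
call this the Emptiness Formation Probability (EFP) Method. The rows of an
increasing tableau obey the same constraint. What is new in our setting is
that the paths have different, random, numbers of steps, and carry
non-uniform weights. We show that the shift, followed by a truncation,
accounts for these weights exactly.

\subsection{The model}
Boxes $(i,j)$ of a Young diagram $\lambda$ are labelled by row and column.
An \emph{increasing tableau} of shape $\lambda$ is a filling with integers
from $[q]=\{1,\dots,q\}$ that increases strictly along rows and columns. A
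\emph{standard set-valued tableau} distributes the labels $1,\dots,n$
among the boxes, leaving none empty, so that every label in a box is
smaller than every label in the boxes to its right and below it. Let
$d^\lambda(q)$ and $e^\lambda(n)$ count these two kinds of tableaux.

Hecke insertion is a bijection from the words in $[q]^n$ to the pairs
$(T,Q)$ of an increasing and a standard set-valued tableau of the same
shape \cite{BKSTY,TY}. We need nothing else about it. For a uniformly
random word, the pair $(T,Q)$ is uniform, and its shape has the
\emph{Plancherel--Hecke} distribution
\begin{equation}\label{eq:PH}
 \PP_n(\lambda)=\frac{d^\lambda(q)\,e^\lambda(n)}{q^n}.
\end{equation}
We set $T(i,j)=\infty$ outside $\lambda$. Since $T(i,j)\geq i+j-1$, the
diagram lies in the staircase $\lambda_i\leq q+1-i$.

\subsection{Statement of the problem}
Let $q$ be of order $n^\alpha$, with $0<\alpha\leq1$. Thomas and Yong
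conjectured that the boundary of $\lambda$, suitably rescaled, converges
uniformly in probability to a deterministic curve. This should be the
Logan--Shepp--Vershik--Kerov curve for $\alpha>1/2$, a straight line for
$\alpha<1/2$, and a curve depending on $k$ when $q\sim k\sqrt n$. They
proved the case $\alpha<1/2$. With Zeitouni, they also found the
asymptotics of the first row, which predict where the curve meets the
axes. The critical curve itself was left undetermined.

Our aim is to prove the conjecture for arbitrary growth of $n$ and $q$, to
find the critical curve, and to describe the fluctuations around it. We
use the parameter $c=\lim n/q^2\in[0,\infty]$, so that $c=k^{-2}$.

\subsection{Main result}
Take two discs of areas $\pi u$ and $\pi v$, with centres at distance
$\sqrt c$, and let $\pi U(u,v;c)$ be the area of their union. For
$c=\infty$ put $U=u+v$. Set
\begin{equation}
 \ell_c=2\sqrt c-c\quad(0<c\leq1),\qquad \ell_c=1\quad(c\geq 1),
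 \qquad \ell_0=2 .
\end{equation}
For $c>0$ and $0<x<\ell_c$, we define $y=\omega_c(x)$ by
\begin{equation}\label{eq:curve}
 U(1-x,1-y;c)=1.
\end{equation}
This equation has a unique solution, see Sect.~\ref{sec:discs}. For $c=0$
and $0<x<2$, let $y=\omega_0(x)$ be the classical curve
\begin{equation}\label{eq:LSVK}
 x+y=\frac2\pi\left((x-y)\arcsin\frac{x-y}2+\sqrt{4-(x-y)^2}\right).
\end{equation}
In all cases put $\omega_c(0)=\ell_c$, and $\omega_c(x)=0$ for
$x\geq\ell_c$.

\begin{theorem}\label{thm:shape}
Let $n,q\to\infty$ with $n/q^2\to c\in[0,\infty]$. Put $L=q$ if $c>0$, and
$L=\sqrt n$ if $c=0$. Under the Plancherel--Hecke measure,
\begin{equation}
 \sup_{i\geq1}\left|\frac{\lambda_i}{L}-\omega_c\Big(\frac iL\Big)\right|
 \longrightarrow0\qquad\text{in probability.}
\end{equation}
\end{theorem}

For $0<c<\infty$ the curve can be made more explicit. Where
$\sqrt x+\sqrt{1-x}\leq\sqrt c$, the discs in \eqref{eq:curve} do not
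overlap, and $\omega_c(x)=1-x$. Elsewhere their boundaries cross, and
\eqref{eq:curve} reads
\begin{multline}\label{eq:explicit}
 (1-x)\arccos\frac{x-y-c}{2\sqrt{c(1-x)}}
 +(1-y)\arccos\frac{y-x-c}{2\sqrt{c(1-y)}}\\
 +\frac12\sqrt{4(1-x)(1-y)-(2-x-y-c)^2}=\pi .
\end{multline}

\begin{remark}
The critical window contains two transitions. For $c\leq1$ the limit shape
is a single arc, whose intercepts agree with those of \cite{TY}. For
$1<c<2$ it consists of two segments of the line $x+y=1$, joined by an arc
at the points $x=\frac12\big(1\pm\sqrt{c(2-c)}\big)$. Only for $c\geq2$ is
it the whole line. The last threshold matches the absorbing time of the
oriented swap process \cite{AHR}.
\end{remark}

The next theorem gives the fluctuations along the arc. It is the
counterpart of the central limit theorem of Bogachev and Su \cite{BS} for
the Plancherel measure.

\begin{theorem}\label{thm:gauss}
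Let $n,q\to\infty$ with $n/q^2\to c\in(0,2)$, and let
$i/q\to x\in(0,\ell_c)$, where $\sqrt x+\sqrt{1-x}>\sqrt c$. Put
$y=\omega_c(x)$ and
$\vartheta=\arccos\frac{y-x-c}{2\sqrt{c(1-y)}}$. Then
\begin{equation}
 \frac{2\vartheta}{\sqrt{\log n}}
 \Big(\lambda_i-q\,\omega_{n/q^2}(i/q)\Big)
\end{equation}
converges in distribution to a standard Gaussian variable.
\end{theorem}

The tableau $T$ has a limit shape too. It contains a frozen region, where
the entries take their least possible values. Let $A_i$ be the number of
indices $j$ with $T(i,j)=i+j-1$.

\begin{theorem}\label{thm:arctic}
Let $n,q\to\infty$ with $n/q^2\to c\in(0,\infty)$.

\textup{(a)} If $x>0$ and $0<y<\omega_c(x)$, then
$T(\lceil xq\rceil,\lceil yq\rceil)/q$ converges in probability to the
unique $\tau\in[x+y,1)$ such that $U(\tau-x,\tau-y;c)=\tau$. One has
$\tau=x+y$ if and only if $\sqrt x+\sqrt y\leq\sqrt c$.

\textup{(b)} Let $i/q\to x\in(0,c)$, where $x+(\sqrt c-\sqrt x)^2<1$. Put
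$\gamma_0=n/q$, $j_0=(\sqrt{\gamma_0}-\sqrt i)^2$ and
$\sigma=(\gamma_0j_0^2/i)^{1/6}$. Then $(j_0-A_i)/\sigma$ converges to the
GUE Tracy--Widom distribution $F_2$.
\end{theorem}

We add three comments. First, all these results come from identities valid
at finite size, Props.~\ref{prop:shear}--\ref{prop:laguerre}. For
instance, if each letter arrives at unit rate in continuous time, the box
$(i,j)$ joins the diagram at a time distributed as the $\min(i,j)$-th
smallest nonzero eigenvalue of a complex Wishart matrix with dimensions
$q+1-i$ and $q+1-j$.

Second, these identities have antecedents. For rectangular shapes, the
shift between increasing tableaux and plane partitions appears in
\cite{DPS}. The part of Prop.~\ref{prop:shear} concerning $T$ alone can
also be read off Lenart's Schur expansion of Grothendieck polynomials
\cite{Le}, and it represents $\lambda$ as a cross-section of a Schur
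process, in the spirit of \cite{GP}. We give a direct bijective proof,
which treats $T$ and $Q$ together.

Third, Theorems~\ref{thm:shape} and \ref{thm:arctic}(a) use only textbook
facts on insertion and on orthogonal polynomial ensembles. The two
fluctuation results use in addition two known theorems on Wishart
matrices, stated in Sect.~\ref{sec:fluct}.

Section~\ref{sec:properties} introduces the shear and collects some
elementary facts. Section~\ref{sec:EFP} gives the log-gas representations
and derives the limit shapes, and Sect.~\ref{sec:fluct} treats the
fluctuations. Three Appendices contain the proofs deferred from the main
text.

\section{Some properties of the model}\label{sec:properties}

\subsection{Transposition symmetry}
Transposing both $T$ and $Q$ permutes the set of pairs $(T,Q)$. Hence
$T(i,j)$ and $T(j,i)$ have the same law.

\subsection{Increasing tableaux and non-intersecting lattice paths}
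Read the entries in a row of a tableau as the heights of the horizontal
steps of a lattice path. A semistandard tableau, with weakly increasing
rows and strictly increasing columns, then becomes a family of
non-intersecting paths. An increasing tableau becomes such a family with
no two consecutive horizontal steps, which is the four-vertex rule. The
shift of \cite{BCMP} amounts to adding $j-1$ to the entries of column $j$.

The shifted entries may exceed $q$, and we simply erase those that do. For
a semistandard tableau $P$ with entries in $[q]$, define
\begin{equation}\label{eq:shear}
 \mathsf S(P)(i,j)=P(i,j)+j-1
 \qquad\text{on the boxes where }P(i,j)+j-1\leq q .
\end{equation}
These boxes form a Young diagram, and $\mathsf S(P)$ is an increasing
tableau. For example, with $q=3$,
\[
 \begin{matrix}1&1&2&3\\2&3\\3\end{matrix}
 \quad\longmapsto\quad
 \begin{matrix}1&2&4&6\\2&4\\3\end{matrix}
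 \quad\longmapsto\quad
 \begin{matrix}1&2\\2\\3\end{matrix}\ .
\]
Let $P(w)$ be the tableau obtained by ordinary column insertion of the
successive letters of a word $w$; the rule is recalled in
App.~\ref{app:shear}.

\begin{proposition}\label{prop:shear}
There is a bijection from $[q]^n$ to the pairs $(T,Q)$ of an increasing
and a standard set-valued tableau of the same shape, under which
$T=\mathsf S(P(w))$, and the shape of $\mathsf S(P(w_1\cdots w_k))$
consists of the boxes of $Q$ containing a label at most $k$. In
particular, for uniform $w$, the tableau $\mathsf S(P(w))$ has the law of
the Hecke insertion tableau.
\end{proposition}

The proof is in App.~\ref{app:shear}. The bijection differs from Hecke
insertion, but both produce a uniform pair. From now on we take
$T=\mathsf S(P(w))$.

\subsection{Poissonization}
Let $\PP^\gamma$ denote the model in which the length of the word is a
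Poisson variable of mean $q\gamma$. Inserting a letter can only decrease
the entries of $P$, with absent entries counted as infinite. Therefore the
probability of an event $E=\{T(i,j)\leq r\}$ increases with $n$. Put
\begin{equation}\label{eq:gammapm}
 \gamma_\pm=\frac{n\pm\sqrt n\,(\log n)^{1/4}}{q}.
\end{equation}
Chebyshev's inequality for the length of the word gives, uniformly in
$q,i,j,r$,
\begin{equation}\label{eq:sandwich}
 \PP^{\gamma_-}(E)-o(1)\leq\PP_n(E)\leq\PP^{\gamma_+}(E)+o(1),
 \qquad n\to\infty .
\end{equation}

\subsection{The union of two discs}\label{sec:discs}
Let $0<c<\infty$. The function $U$ is continuous, symmetric in $u,v$, and
homogeneous of degree one in $(u,v,c)$. If $\Theta$ is uniform on
$[0,2\pi]$, polar coordinates around the centre of the second disc give
\begin{equation}\label{eq:polar}
 U(u,v;c)-u=\int_0^v\PP\big(s+c+2\sqrt{sc}\,\cos\Theta\geq u\big)\dd s .
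\end{equation}
Thus $\partial_vU$ is the fraction of the second circle that lies outside
the first disc. It is positive whenever $U>u$.

Fix $x\in(0,1)$. As $y$ goes from $0$ to $1$, the quantity $U(1-x,1-y;c)$
decreases from a value at least $1$ to $1-x$, and does so strictly while
it exceeds $1-x$. The initial value exceeds $1$ exactly when
$\sqrt{1-x}+\sqrt c>1$, that is, when $x<\ell_c$. Hence $\omega_c$ is well
defined, and for $x,y\in(0,1)$
\begin{equation}\label{eq:sign}
 U(1-x,1-y;c)-1\quad\text{has the sign of}\quad\omega_c(x)-y .
\end{equation}
By symmetry, $\omega_c$ is a decreasing involution of $(0,\ell_c)$. It is
therefore continuous on $[0,\infty)$.

On the curve \eqref{eq:curve} neither disc contains the other, since each
has area less than $\pi$. They have disjoint interiors if and only if
$x+y=1$, which happens exactly when $\sqrt x+\sqrt{1-x}\leq\sqrt c$.
Otherwise the circles cross at two points. The union then splits into two
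circular sectors and a kite, which gives \eqref{eq:explicit}, and $U$ is
smooth. Moving the centres apart increases the area at a rate equal to the
length of the common chord, so that
\begin{equation}\label{eq:chord}
 \partial_cU(u,v;c)=\frac{\sqrt{4uv-(u+v-c)^2}}{2\pi c},
 \qquad |\sqrt u-\sqrt v|<\sqrt c<\sqrt u+\sqrt v .
\end{equation}

For $c=0$, note that $\EE|x-y+2\cos\Theta|$ equals the right-hand side of
\eqref{eq:LSVK} when $|x-y|\leq2$, and equals $|x-y|$ otherwise. It
follows that, for $x,y>0$,
\begin{equation}\label{eq:sign0}
 \EE(x-y+2\cos\Theta)_+-x\quad\text{has the sign of}\quad\omega_0(x)-y .
\end{equation}

\section{Limit shape via the EFP Method}\label{sec:EFP}

\subsection{Formation probabilities}
For $1\leq i,j\leq r\leq q$, consider
\begin{equation}
 F_\gamma(i,j;r)=\PP^\gamma\big(T(i,j)\leq r\big).
\end{equation}
Two values of $r$ correspond to the observables of \cite{BCMP}. For $r=q$,
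the quantity $1-F_\gamma$ is the probability that the quadrant with corner
$(i,j)$ contains no box of $\lambda$; this is an emptiness formation
probability. For $r=i+j-1$, the event forces every entry in the
$i\times j$ rectangle to be minimal. The paths then form a packed zig-zag,
which is the anti-ferroelectric pattern of the four-vertex model.

\subsection{Log-gas representations}
The Charlier log-gas with $m$ particles is the probability measure on
integers $h_1>\dots>h_m\geq0$ proportional to
\begin{equation}\label{eq:charlier}
 \prod_{a<b}(h_a-h_b)^2\prod_{a=1}^m\frac{\gamma^{h_a}}{h_a!}.
\end{equation}
Let $Y_\gamma(m,m')$ be the number of its particles in $[m',\infty)$.

\begin{proposition}\label{prop:charlier}
With $m=r+1-j$ and $m'=r+1-i$,
\begin{equation}
 F_\gamma(i,j;r)=\PP\big(Y_\gamma(m,m')\geq i\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:shear}, $T(i,j)\leq r$ if and only if $P(i,j)\leq m$. The
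entries of $P$ not exceeding $m$ form the insertion tableau of the subword
of letters not exceeding $m$. Call its shape $\nu$. The subword is uniform
in $m$ letters, and has Poisson length of mean $m\gamma$. So $\nu$ has
probability
$e^{-m\gamma}\gamma^{|\nu|}f^\nu s_\nu(1^m)/|\nu|!$, where $f^\nu$ and
$s_\nu(1^m)$ count standard and semistandard tableaux. By the Frobenius
and Weyl dimension formulas, the variables $h_a=\nu_a+m-a$ have the law
\eqref{eq:charlier}, as in \cite{J01}. If $i\leq m$, the event
$\nu_i\geq j$ reads $h_i\geq j+m-i=m'$. If $i>m$, both probabilities
vanish.
\end{proof}

For $m\leq m'$, let $X$ be an $m\times m'$ matrix of independent standard
complex Gaussian variables. The eigenvalues $\xi_1<\dots<\xi_m$ of $XX^*$
form the Laguerre log-gas, with density proportional to
\begin{equation}\label{eq:laguerre}
 \prod_{a<b}(\xi_a-\xi_b)^2\prod_{a=1}^m\xi_a^{m'-m}e^{-\xi_a}.
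\end{equation}

\begin{proposition}\label{prop:laguerre}
For $m\leq m'$, the variable $Y_\gamma(m,m')$ has the law of
$\#\{a:\xi_a\leq\gamma\}$. Consequently, for $i\leq j$ and $i+j-1\leq r$,
with $m,m'$ as in Prop.~\ref{prop:charlier},
\begin{equation}
 F_\gamma(i,j;r)=F_\gamma(j,i;r)=\PP(\xi_i\leq\gamma).
\end{equation}
\end{proposition}

The cases of the smallest and of the largest eigenvalue go back to
\cite{TW} and \cite{J00}, and related dualities are discussed in
\cite{BO}. A short proof of the general statement is given in
App.~\ref{app:laguerre}.

\subsection{Limit shape}
We need the following asymptotics, proved in App.~\ref{app:charlier}.

\begin{proposition}\label{prop:LLN}
Let $q\to\infty$.

\textup{(i)} If $\gamma/q\to c\in(0,\infty)$, $m'/q\to u>0$ and
$m/q\to v>0$, then $Y_\gamma(m,m')/q\to U(u,v;c)-u$ in probability.

\textup{(ii)} Let $L\to\infty$, $q/L\to\infty$ and $\gamma q/L^2\to1$. If
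$(q-m')/L\to x$ and $(q-m)/L\to y$, then
$Y_\gamma(m,m')/L\to\EE(x-y+2\cos\Theta)_+$ in probability.

\textup{(iii)} Suppose either that $L=q$, $\gamma/q\to c\in(0,1)$ and
$\ell_c<y<1$, or that $L,\gamma$ are as in \textup{(ii)} and $y>2$. With
$j=\lceil yL\rceil$, one has $\PP\big(Y_\gamma(q+1-j,q)\geq1\big)\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Assume first $c<\infty$. Fix $x,y>0$, both less than $1$ if $c>0$, and put
$i=\lceil xL\rceil$, $j=\lceil yL\rceil$. By Prop.~\ref{prop:charlier}
with $r=q$,
\begin{equation}
 \PP^{\gamma}(\lambda_i\geq j)=\PP\big(Y_\gamma(q+1-j,q+1-i)\geq i\big).
\end{equation}
For $\gamma=\gamma_\pm$, Prop.~\ref{prop:LLN} shows that $(Y_\gamma-i)/L$
converges in probability to the expression in \eqref{eq:sign} if $c>0$,
and to that in \eqref{eq:sign0} if $c=0$. By \eqref{eq:sandwich},
$\PP_n(\lambda_i\geq j)$ tends to $1$ for $y<\omega_c(x)$, and to $0$ for
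$y>\omega_c(x)$. Together with the staircase bound, this gives
\begin{equation}\label{eq:pointwise}
 \lambda_{\lceil xL\rceil}/L\to\omega_c(x)
 \quad\text{in probability, for every }x>0.
\end{equation}
Moreover $\PP_n(\lambda_1>(\ell_c+\varepsilon)L)\to0$ for every
$\varepsilon>0$. For $c\geq1$ this follows from $\lambda_1\leq q$, and for
$c<1$ from Prop.~\ref{prop:LLN}(iii) and \eqref{eq:sandwich}.

The sequence $\lambda_i$ is non-increasing, and $\omega_c$ is continuous
with compact support. The bound on $\lambda_1$, and \eqref{eq:pointwise}
at finitely many points, therefore give uniform convergence.

If $c=\infty$, the diagram eventually contains the one produced by the
first $2q^2$ letters, whose limit is $\omega_2(x)=(1-x)_+$. The staircase
gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arctic}\textup{(a)}]
Put $W(\tau)=U(\tau-x,\tau-y;c)-\tau$ on $[x+y,1]$. Then $W(1)>0$ by
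\eqref{eq:sign}. Also $W(x+y)\leq0$, with equality exactly when
$\sqrt x+\sqrt y\leq\sqrt c$.

When one disc contains the other, $W=-\min(x,y)<0$. In all other cases
$W'>0$. Indeed, $W'=1$ for discs with disjoint interiors. For crossing
circles, $W'=1-(\alpha+\beta)/\pi$, where $\alpha,\beta$ are the angles at
the two centres in the triangle they form with a crossing point. Hence $W$
has a unique zero, and is negative before it and positive after it.

Let $i=\lceil xq\rceil$, $j=\lceil yq\rceil$ and $r=\lfloor\tau q\rfloor$,
with $\tau\in(x+y,1)$. By Props.~\ref{prop:charlier} and
\ref{prop:LLN}(i), and by \eqref{eq:sandwich}, $\PP_n(T(i,j)\leq r)$ tends
to $1$ if $W(\tau)>0$, and to $0$ if $W(\tau)<0$. Since
$T(i,j)\geq i+j-1$, the claim follows.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

We use two results on the Laguerre log-gas \eqref{eq:laguerre}, valid as
$m\to\infty$ with $m'/m$ tending to a limit in $[1,\infty)$. Let
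\begin{equation}
 \rho(t)=\frac{\sqrt{(4mm'-(m+m'-t)^2)_+}}{2\pi t}
\end{equation}
be the Marchenko--Pastur density, normalized to have mass $m$. If $i/m$
tends to a limit in $(0,1)$, and $t_i$ is defined by
$\int_0^{t_i}\rho=i$, then \cite{Su}
\begin{equation}\label{eq:Su}
 \frac{\pi\sqrt2\,\rho(t_i)\,(\xi_i-t_i)}{\sqrt{\log m}}
 \Longrightarrow\mathcal N(0,1).
\end{equation}
For the largest eigenvalue \cite{J00,Jo},
\begin{equation}\label{eq:TW}
 \frac{\xi_m-(\sqrt m+\sqrt{m'})^2}
 {(\sqrt m+\sqrt{m'})\big(1/\sqrt m+1/\sqrt{m'}\big)^{1/3}}
 \Longrightarrow F_2 .
\end{equation}

\subsection{Fluctuations of the limit shape}
\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Fix $s\in\mathbb R$, let $\gamma=\gamma_\pm$, and put
\[
 j=\Big\lceil q\,\omega_{n/q^2}(i/q)+\frac{s\sqrt{\log n}}{2\vartheta}
 \Big\rceil,\qquad D=U(q+1-i,q+1-j;\gamma)-(q+1).
\]
At $(1-x,1-y;c)$ the circles cross. So $U$ is smooth near that point, and
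$\partial_vU=\vartheta/\pi>0$ there, by \eqref{eq:polar}. In particular
$j/q\to y$. We have $\gamma-n/q=O((\log n)^{1/4})$. Homogeneity,
\eqref{eq:curve} and Taylor's formula now give
\begin{equation}\label{eq:D}
 D=-\frac{s\sqrt{\log n}}{2\pi}+o(\sqrt{\log n}).
\end{equation}

Both $D$ and $F_\gamma(i,j;q)$ are symmetric in $i,j$, so in expressing
one through the other we may assume $i\leq j$. Let $m=q+1-j$ and
$m'=q+1-i$. By \eqref{eq:chord},
$\int_0^\gamma\rho=U(m',m;\gamma)-m'$, and hence
\[
 \int_{t_i}^\gamma\rho(t)\dd t=D .
\]
Because the circles cross, $\gamma$ lies in the support of $\rho$, at
distance of order $q$ from its ends. Near $\gamma$, the density is of
order $1$ and its derivative is $O(1/q)$. Therefore
$\rho(t_i)(\gamma-t_i)=D+o(1)$.

Since $x+y<1$, the ratio $i/m$ has a limit in $(0,1)$. Let $\Phi$ be the
standard Gaussian distribution function. By Prop.~\ref{prop:laguerre},
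\eqref{eq:Su} and \eqref{eq:D}, and since $\log n\sim2\log m$,
\[
 F_\gamma(i,j;q)=\Phi\Big(\frac{\pi\sqrt2\,D}{\sqrt{\log m}}\Big)+o(1)
 \longrightarrow\Phi(-s).
\]
By \eqref{eq:sandwich}, $\PP_n(\lambda_i\geq j)$ has the same limit.
\end{proof}

\subsection{Fluctuations of the arctic curve}
\begin{proof}[Proof of Theorem~\ref{thm:arctic}\textup{(b)}]
Fix $s\in\mathbb R$ and put $j=\lceil j_0-s\sigma\rceil$. The hypothesis
on $x$ ensures that $i+j-1\leq q$ for large $q$. Since $T(i,j)-j$ is
non-decreasing in $j$, the event $A_i\geq j$ coincides with
$T(i,j)\leq i+j-1$.

Apply Prop.~\ref{prop:laguerre} with $r=i+j-1$, so that
$\{m,m'\}=\{i,j\}$. It gives the gap probability
$\PP^\gamma(A_i\geq j)=\PP(\xi_m\leq\gamma)$. Now
$\sqrt i+\sqrt{j_0}=\sqrt{\gamma_0}$, and thus
\[
 \gamma_\pm-(\sqrt i+\sqrt j)^2=s\sigma\sqrt{\gamma_0/j_0}+o(q^{1/3}).
\]
The denominator in \eqref{eq:TW} is asymptotic to
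$\gamma_0^{2/3}(ij_0)^{-1/6}=\sigma\sqrt{\gamma_0/j_0}$. Therefore
$\PP^{\gamma_\pm}(A_i\geq j)\to F_2(s)$, and \eqref{eq:sandwich} concludes
the proof.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:shear}}\label{app:shear}

We recall column insertion \cite[App.~A.2]{Fu}. To insert $x=x_1$ into
$P$, let $x_j$ replace the smallest entry of column $j$ that is at least
$x_j$, and call the displaced entry $x_{j+1}$. If there is no such entry,
append $x_j$ to the column and stop. Write $P\leftarrow x$ for the result.
For each $\lambda$, this is a bijection from the pairs $(P,x)$, with $P$
semistandard of shape $\lambda$, to the semistandard tableaux whose shape
is $\lambda$ with one box added. All entries are in $[q]$. The inverse
moves each entry on the bumping path back by one column.

Call an entry of column $j$ \emph{small} if it is at most $q+1-j$, and
call a tableau small if all its entries are. Let $P^\circ$ be the tableau
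formed by the small entries of $P$. The map $\mathsf S$ is a
shape-preserving bijection from small tableaux to increasing tableaux, and
$\mathsf S(P)=\mathsf S(P^\circ)$.

\medskip\noindent\emph{Step 1. One has
$(P\leftarrow x)^\circ=(P^\circ\leftarrow x)^\circ$.}
The two insertions agree as long as the displaced entries are small. Let
$j$ be the first column in which $x_j$ exceeds all small entries. Then
$x_j\leq q+2-j$, because either $j=1$ or $x_j$ was small in column $j-1$.
The remaining entries of column $j$ are at least $q+2-j$. So in both
insertions $x_j$ lands in the box just below the small part of the column.

The insertion into $P^\circ$ stops there. The insertion into $P$ may go
on, but only with values at least $q+2-j$. In later columns these are not
small, and displace no small entries. This proves the claim.

\medskip\noindent\emph{Step 2. One insertion into a small tableau.}
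Let $P$ be small, of shape $\lambda$, and let $R=P\leftarrow x$. The
entries in the boxes of $\lambda$ do not increase, so they remain small.
If the new box is in column $j$, its entry is at most $q+2-j$, as above.
Hence $R$ has one of two forms:
\begin{enumerate}
\item a small tableau of shape $\lambda\cup\{b\}$, where $b$ is an addable
box of $\lambda$;
\item a small tableau of shape $\lambda$, together with the entry $q+2-j$
in an addable box of some column $j\geq2$.
\end{enumerate}

Conversely, every filling of either form is semistandard with entries in
$[q]$. In the second case this is because the entry above the new box is
at most $q+1-j$, and the entry to its left is at most $q+2-j$. Inverse
insertion applied to such a filling yields a small tableau. Indeed, an
entry that moves from column $l+1$ to column $l$ is at most $q+1-l$, and
the other entries stay in place. Insertion is thus a bijection from the
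pairs $(P,x)$, with $P$ small of shape $\lambda$, onto the tableaux of the
two forms.

A column $j\geq2$ has an addable box if and only if column $j-1$ ends in a
removable corner of $\lambda$. In the second case, let $b$ be that corner.
Then $(P,x)\mapsto(R^\circ,b)$ is a bijection onto the pairs in which $b$
is either an addable box or a removable corner of $\lambda$, and $R^\circ$
is any small tableau of shape $\lambda\cup\{b\}$.

\medskip\noindent\emph{Step 3. Iteration.}
Start from the empty tableau, and apply Step 2 to the successive letters
of $w$. This produces boxes $b_1,\dots,b_n$ and a small tableau, which is
$P(w)^\circ$ by Step 1. Each $b_k$ is an addable box or a removable corner
of the diagram $\{b_1,\dots,b_{k-1}\}$.

Writing the label $k$ in the box $b_k$ identifies such sequences with
standard set-valued tableaux $Q$, since the largest label of such a
tableau always lies in a corner, alone or with other labels. By induction
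on $n$, the map $w\mapsto(P(w)^\circ,Q)$ is a bijection onto the pairs of
equal shape. Applying $\mathsf S$ to the first component proves the
proposition. \qed

\section{Proof of Proposition \ref{prop:laguerre}}\label{app:laguerre}

Fix $z\in\mathbb C$. Let $f(h)=z$ for $h\geq m'$, and $f(h)=1$ otherwise.
Below, the symbol $\propto$ hides nonzero factors independent of $z$, and
determinants are indexed by $0\leq k,l<m$. The Cauchy--Binet formula,
followed by column operations, gives
\begin{equation}
 \EE z^{Y_\gamma(m,m')}\propto
 \det\Big[\sum_{h\geq0}h^k\,h(h-1)\cdots(h-l+1)f(h)\frac{\gamma^h}{h!}\Big]
 =\det\big[(\gamma\partial_\gamma)^kG_l\big],
\end{equation}
where $G_l(\gamma)=\gamma^l\sum_{h\geq0}f(h+l)\gamma^h/h!$.

For an integer $a\geq1$, a Poisson variable of mean $\gamma$ is at least
$a$ with probability $\int_0^\gamma t^{a-1}e^{-t}\dd t/(a-1)!$. We use
this with $a=m'-l$, which is positive because $m\leq m'$, and substitute
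$t=\gamma u$. With $g=z$ on $[0,1]$ and $g=1$ on $(1,\infty)$, we obtain
\begin{equation}
 G_l(\gamma)=\frac{\gamma^{m'}e^\gamma}{(m'-l-1)!}
 \int_0^\infty g(u)\,u^{m'-l-1}e^{-\gamma u}\dd u .
\end{equation}

By row operations, $\det[(\gamma\partial_\gamma)^kG_l]$ is a power of
$\gamma$ times the Wronskian of $G_0,\dots,G_{m-1}$. The common factor
$\gamma^{m'}e^\gamma$ can be taken out of a Wronskian. Differentiating
under the integral and reversing the order of the columns, we find
\begin{equation}
 \EE z^{Y_\gamma(m,m')}\propto
 \det\Big[\int_0^\infty g(u)\,u^{m'-m+k+l}e^{-\gamma u}\dd u\Big]
 \propto\EE z^{\#\{a:\,\xi_a\leq\gamma\}} .
\end{equation}
The last step is Andr\'eief's identity, with $\xi=\gamma u$. Both
generating functions equal $1$ at $z=1$, so they coincide. The formula for
$F_\gamma$ follows from Prop.~\ref{prop:charlier} and the transposition
symmetry. \qed

\section{Proof of Proposition \ref{prop:LLN}}\label{app:charlier}

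We work with the recurrence coefficients, in the manner of \cite{KVA}. Let
$\varphi_k(h)$ be the orthonormal Charlier polynomials, multiplied by the
square root of the weight $e^{-\gamma}\gamma^h/h!$. In this basis,
multiplication by $h$ is the symmetric tridiagonal matrix \cite{KLS}
\begin{equation}
 J_{k,k}=k+\gamma,\qquad J_{k,k+1}=\sqrt{\gamma(k+1)} .
\end{equation}
The gas \eqref{eq:charlier} is determinantal, with the projection kernel
$\sum_{k<m}\varphi_k(h)\varphi_k(h')$. Let $H_k$ be a random variable with
law $\varphi_k(h)^2$. Writing $Y=Y_\gamma(m,m')$, we have
\begin{equation}\label{eq:mean}
 \EE Y=\sum_{k<m}\PP(H_k\geq m'),\qquad \operatorname{Var}Y\leq\EE Y .
\end{equation}
For (i) and (ii) it is therefore enough to find the limit of the rescaled
mean.

The $p$th moment of $H_k-k-\gamma$ is the $(k,k)$ entry of
$(J-k-\gamma)^p$. Suppose that $k\to\infty$ and $k\gamma\to\infty$. At
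bounded distance from $(k,k)$, the entries of
$(J-k-\gamma)/\sqrt{k\gamma}$ tend to $0$ on the diagonal and to $1$ next
to it. The method of moments gives
\begin{equation}\label{eq:arcsine}
 \frac{H_k-k-\gamma}{\sqrt{k\gamma}}\Longrightarrow2\cos\Theta ,
\end{equation}
and the limit law has no atoms.

\medskip\noindent\emph{Part \textup{(i)}.}
If $k/q\to s>0$, then \eqref{eq:arcsine} shows that $\PP(H_k\geq m')$
tends to the integrand in \eqref{eq:polar}. Bounded convergence in
\eqref{eq:mean} gives $\EE Y/q\to U(u,v;c)-u$.

\medskip\noindent\emph{Part \textup{(ii)}.}
Write $k=m'-sL$. In \eqref{eq:mean}, the variable $s$ runs over a grid of
mesh $1/L$, from $y-x+o(1)$ to $m'/L\to\infty$. For bounded $s$ we have
$k\gamma\sim L^2$ and $\gamma=o(L)$. Thus
$\PP(H_k\geq m')\to\PP(2\cos\Theta\geq s)$.

For large $q$ and all $k<m$, we have
$\operatorname{Var}H_k=\gamma(2k+1)\leq3L^2$. If $s\geq1$, then
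$m'-\EE H_k\geq sL/2$, and Chebyshev's inequality bounds the summand by
$12/s^2$. By dominated convergence,
\[
 \frac{\EE Y}{L}\to\int_{y-x}^\infty\PP(2\cos\Theta\geq s)\dd s
 =\EE(x-y+2\cos\Theta)_+ .
\]

\medskip\noindent\emph{Part \textup{(iii)}.}
Let $p=\lceil\delta L\rceil$, with $\delta>0$, and let $k\leq q-j$. The
$(k,k)$ entry of $(J-k-\gamma)^{2p}$ involves only indices within distance
$p$ of $k$. Bounding the absolute row sums there, we get
\[
 \EE(H_k-k-\gamma)^{2p}\leq B^{2p},\qquad
 B=p+2\sqrt{\gamma(q-j+p+1)} .
\]
The ratio $B/(j-\gamma)$ tends to
\[
 \frac{\delta+2\sqrt{c(1-y+\delta)}}{y-c}
 \qquad\text{or}\qquad\frac{\delta+2}{y}
\]
in the first and second case, respectively. In the first case, $y>\ell_c$
means $\sqrt{1-y}+\sqrt c<1$, that is, $2\sqrt{c(1-y)}<y-c$. In both
cases, then, we can choose $\delta$ and $\eta<1$ such that
$B\leq\eta(j-\gamma)$ for large $q$. By \eqref{eq:mean} and Markov's
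inequality,
\[
 \PP(Y\geq1)\leq\sum_{k\leq q-j}\Big(\frac{B}{q-k-\gamma}\Big)^{2p}
 \leq\eta^{2p}\sum_{d\geq j}\Big(\frac{j-\gamma}{d-\gamma}\Big)^2
 =O(L\eta^{2\delta L}),
\]
which tends to zero. \qed

\end{document}
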